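\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{P-V criticality of charged accelerating AdS black holes\\
with a fixed conformal boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The van der Waals like transition of charged accelerating AdS black holes has
so far been studied within the C-metric, at fixed charge and string tensions.
We prove that the conformal boundary of a slowly accelerating C-metric
determines the solution. The small and large black holes compared in those
studies therefore never obey the same boundary conditions. We then construct
accelerating black holes that do. First, we show that the
Reissner-Nordstr\"{o}m-AdS black hole has no static zero mode in any multipole
at fixed entropy and charge. From this we prove the existence of charged
accelerating black holes with a prescribed boundary metric and potential, for a
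small difference of the string tensions and any average deficit. Next, we
calculate their mass to second order in this difference. Finally, we show that
they have a first order transition ending at a unique critical point, and
obtain the condition for the transition, the critical pressure and temperature,
and the coexistence curve. For an equipotential boundary all of these differ
from the C-metric values at the leading order in the acceleration.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Bekenstein and Hawking \cite{Bek,Haw}, black holes have been
treated as thermodynamic systems, and in anti-de Sitter (AdS) spacetime they
have phase transitions \cite{HP}. The Reissner-Nordstr\"{o}m-AdS (RN-AdS) black
hole of fixed charge has a small/large transition \cite{CEJM}, which resembles
that of a van der Waals fluid when the cosmological constant is regarded as a
pressure \cite{KM}. In these examples the competing solutions have the same
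conformal boundary. Their free energies can be compared because they are saddle
points of one partition function.

A black hole pulled by cosmic strings is described by the C-metric
\cite{KW,PD}. For slow acceleration there is no acceleration horizon
\cite{Pod}, and a first law holds once time is suitably normalized
\cite{AGK,An1,An2,Hale}. Jafarzade, Sadeghi, Eslam Panah and Hendi \cite{JSEH}
studied the phase structure of the charged solution with the products $mA$ and
$A\ell$ of its parameters held fixed. They found a transition for
$QmA/(\mu\ell)<0.1667$, where $\mu$ is the string tension, and gave approximate
critical values. At fixed tensions, Abbasvandi et al. \cite{Snap} found snapping
swallowtails and reentrant transitions, Gregory and Scoins \cite{GS} obtained
the mass in closed form, and Li \cite{Li} recently solved for the turning points
of the coexistence curve.

All of these results compare different C-metrics. However, the boundary of the
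C-metric changes with its parameters \cite{CGMS}. Kim, Kim, Lee and Poole
\cite{KKLP} showed that no infinitesimal variation within this family obeys
Dirichlet boundary conditions, and they responded by relaxing the conditions.
It has remained open whether the small/large transition takes place when the
boundary is held fixed, and where it lies.

In this paper we answer this question for a small difference of the tensions
$\mu_\pm$ at the two poles. We use the variables of Ref. \cite{GS},
\begin{equation}
\Delta=1-2(\mu_++\mu_-),\qquad C=\frac{\mu_--\mu_+}{\Delta},
\end{equation}
and obtain the following results.

I) For every nonzero slow acceleration, two distinct C-metrics have inequivalent
boundaries. The C-metric thus describes no transition at fixed boundary.

II) For small $C$ and any $\Delta$, there is a family of static accelerating
black holes that share one boundary metric and one boundary electric field, and
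whose entropy and charge vary freely. These are solutions of the full nonlinear
Einstein-Maxwell equations.

III) This family has a van der Waals like transition. For an equipotential
boundary, it occurs if and only if
\begin{equation}
\frac{|Q|}{\Delta\ell}<q_c=\frac16\left[1+\left(15+\frac{\kappa_1}{2}\right)C^2
+O(C^4)\right].  \label{main}
\end{equation}
The constant $\kappa_1$ is determined by one linear ordinary differential
equation, and we prove that $\kappa_1>2.3$. The criterion of Ref. \cite{JSEH} is
the leading term of Eq. (\ref{main}), and the C-metric at fixed tensions gives
Eq. (\ref{main}) without $\kappa_1$. The coexistence temperature also lies
strictly above its C-metric value.

Our existence proof follows the method of Graham and Lee \cite{GL,Lee}.
Chru\'sciel, Delay and Klinger \cite{CD,CDK} used it to construct
Einstein-Maxwell solutions close to vacuum ones. The critical point has a finite
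charge, so we have to perturb a charged background, and we also have to allow
for strings. Black holes polarized by a boundary electric field were found
numerically, without strings, in Refs. \cite{Costa,HR}. Kodama \cite{Kod} treated
the C-metric as a perturbation of the Schwarzschild solution.

The paper is organized as follows. In Sec. \ref{S2} we review the C-metric, prove
result I and state result II precisely. In Sec. \ref{S3} we solve the static
perturbation equations, calculate the mass and study the heat capacity. Section
\ref{S4} contains the critical point and the coexistence curve in the extended
phase space, and Sec. \ref{S5} our conclusions. The existence proof and the
bounds on the constants are given in the appendices.

\section{Charged accelerating AdS black holes \label{S2}}

\subsection{The C-metric and its boundary}

With $x=\cos\theta$, $\varphi\in[0,2\pi]$ and $\Lambda=-3/\ell^2$, the charged
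C-metric and its gauge potential are \cite{An2}
\begin{equation}
ds^2=\frac{1}{(1+Arx)^2}\left[-\frac{f_A\,dt^2}{\alpha^2}+\frac{dr^2}{f_A}
+r^2\left(\frac{dx^2}{G}+\frac{G\,d\varphi^2}{K^2}\right)\right],\qquad
B=\frac{e}{\alpha}\left(\frac1{r_+}-\frac1r\right)dt,
\end{equation}
where
\begin{equation}
f_A=(1-A^2r^2)\left(1-\frac{2m}{r}+\frac{e^2}{r^2}\right)+\frac{r^2}{\ell^2},
\qquad G=(1-x^2)(1+2mAx+e^2A^2x^2),
\end{equation}
$\alpha^2=\Xi(1-A^2\ell^2\Xi)$ and $\Xi=1+e^2A^2$. The charge is $Q=e/K$. The cone
angles at $x=\pm1$ are $2\pi\Delta(1\pm2C)$, with $\Delta=\Xi/K$ and $C=mA/\Xi$. In
terms of the dimensionless entropy and charge
\begin{equation}
s=\frac{S}{\pi\Delta\ell^2},\qquad q=\frac{Q}{\Delta\ell},
\end{equation}
the mass is \cite{GS}
\begin{equation}
M=\Delta\ell\sqrt{M_0^2-C^2(1+s)},\qquad M_0=\frac{s^2+s+q^2}{2\sqrt s}.
\label{GSmass}
\end{equation}

The conformal boundary lies at $1/r=-Ax$. We always represent a static boundary
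by the metric $-dt^2+h$. For the C-metric one finds
\begin{equation}
h_{\rm acc}=\alpha^2\ell^2\left(\frac{dx^2}{GZ^2}+\frac{G\,d\varphi^2}{K^2Z}\right),
\qquad Z=1-A^2\ell^2G,  \label{hacc}
\end{equation}
and slow acceleration means that $Z>0$ on $[-1,1]$. The boundary potential has
the form
\begin{equation}
B_t=\Phi+\mathcal{E}x,  \label{pot}
\end{equation}
with $\mathcal{E}=eA/\alpha$. Thus the boundary also carries an electric field,
whose strength varies with the size of the black hole.

\subsection{The boundary determines the C-metric}

Consider two slowly accelerating C-metrics with $mA>0$. Suppose that their
boundaries are related by a conformal map that sends $\partial_t$ to a constant
multiple of $\partial_t$, as they must be if they belong to one thermal ensemble.
We show that $A\ell$, $mA$, $e^2A^2$ and $K$ then agree. At given $\ell$ the two
solutions therefore coincide, up to the sign of the charge.

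The two metrics (\ref{hacc}) are isometric up to a constant factor. Their
curvature is not constant, because a closed surface of revolution with constant
curvature has equal cone angles. The rotation is therefore their only Killing
vector, and the map sends circles to circles. Put $z=A\ell x$ and
$\mathcal{G}(z)=A^2\ell^2G$, and mark the second solution by a tilde. Comparing
circumferences and meridian lengths gives constants $a>0$ and $b\neq0$ with
\begin{equation}
\frac{\tilde{\mathcal G}}{1-\tilde{\mathcal G}}=\frac{a^2\mathcal G}{1-\mathcal G},
\qquad
\frac{d\tilde z}{\tilde{\mathcal G}^{1/2}(1-\tilde{\mathcal G})}
=\frac{b\,dz}{\mathcal G^{1/2}(1-\mathcal G)},\qquad
a=|b|\frac{\tilde K\tilde A\tilde\ell}{KA\ell}.
\end{equation}
With $X=1+(a^2-1)\mathcal G$, these read $\tilde{\mathcal G}=a^2\mathcal G/X$ and
$d\tilde z=ab\,X^{-3/2}dz$. Repeated differentiation gives
\begin{equation}
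\frac{d^3\tilde{\mathcal G}}{d\tilde z^3}=\frac{X^{5/2}\mathcal G'''}{ab^3},\qquad
\frac{d^4\tilde{\mathcal G}}{d\tilde z^4}
=\frac{X^3}{a^2b^4}\left(X\mathcal G''''+\frac52X'\mathcal G'''\right).
\end{equation}
The last expression is constant, since $\tilde{\mathcal G}$ has degree at most
four. If $a\neq1$, then $X$ is a nonconstant polynomial, so the bracket must
vanish. The polynomial $X^5(\mathcal G''')^2$ is then constant, which forces
$\mathcal G'''=0$ and contradicts $mA\neq0$.

Hence $a=1$, and $\tilde z$ is an affine function of $z$. Matching the poles gives
$\tilde x=\pm x$. Comparing the coefficients of $\tilde{\mathcal G}=\mathcal G$ shows
that $A\ell$, $mA$ and $e^2A^2$ agree. It follows that $|b|=1$ and $\tilde K=K$.
This proves result I, which extends the infinitesimal statement of
Ref. \cite{KKLP} to arbitrary pairs of solutions.

\subsection{Black holes with a prescribed boundary \label{S2C}}

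To have a phase transition at fixed boundary we must leave the C-metric family.
We choose the boundary metric
\begin{equation}
h_C=\ell^2\left(\frac{dx^2}{G_C}+\Delta^2G_C\,d\varphi^2\right),\qquad
G_C=(1-x^2)(1+2Cx),  \label{hC}
\end{equation}
and the potential (\ref{pot}), with $\mathcal E$ now an independent constant. The
metric $h_C$ has the cone angles $2\pi\Delta(1\pm2C)$ and the area
$4\pi\Delta\ell^2$, and does not depend on $S$ or $Q$.

Rescaling the metric and the angle $\varphi$ maps solutions to solutions. We may
therefore set $\ell=\Delta=1$ and restore these parameters at the end, with
$M\propto\Delta\ell$ and $T\propto1/\ell$. In these units the RN-AdS black hole has
$r_+^2=s$, charge $q$, mass $M_0$ and
\begin{equation}
f=r^2+1-\frac{2M_0}{r}+\frac{q^2}{r^2}.
\end{equation}
It is non-extremal when $q^2<s+3s^2$. The precise form of result II is the
following.

\emph{Let $\mathcal R$ be a compact set of pairs $(s,q)$ with $0<q^2<s+3s^2$. Let
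$h$ range over a smooth finite-dimensional family of metrics of revolution with
cone angles $2\pi(1\pm2C)$, which contains the round sphere. If $h$ is close
enough to the round sphere and $|\mathcal E|$ is small enough, then for every
$(s,q)\in\mathcal R$ there is a static axisymmetric Einstein-Maxwell black hole
with entropy $\pi s$, charge $q$, boundary metric $-dt^2+h$ and boundary potential
(\ref{pot}). On and outside the horizon it is regular apart from the two strings.
The solution, together with $T$ and $\Phi$, depends smoothly on all parameters.
Near RN-AdS it is unique up to diffeomorphisms.}

The proof is given in appendix A and rests on Sec. \ref{S3A}. For
$\mathcal E=0$ and $C\neq0$, none of these black holes is a C-metric, because
their boundary electric field vanishes.

\section{Thermodynamical structure in non-extended phase space \label{S3}}

\subsection{Static perturbations and polarizability \label{S3A}}

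We need the static perturbations of RN-AdS with angular dependence $Y=P_l(x)$,
$l\geq1$. In the Regge-Wheeler gauge they are
\begin{equation}
ds^2=-f(1+2nY)dt^2+(1-2nY)\frac{dr^2}{f}+r^2(1+2kY)d\Omega^2,\qquad
B_t=q(u_+-u)-vY,  \label{RW}
\end{equation}
where $n$, $k$ and $v$ are functions of $u=1/r$. Let $L=l(l+1)$ and
$W=u^2f=1+u^2-2M_0u^3+q^2u^4$, and let a prime denote $d/du$. The linearized field
equations give
\begin{eqnarray}
Wk''+Ln&=&0,  \label{Ea}\\
u^2\left(Wn/u^2\right)'+Wk'&=&2qu^2v,  \label{Eb}\\
W(v'+2qk)'&=&Lv,  \label{Ec}\\
(2W-Lu^2)n-u(2W-uW')k'-(L-2)u^2k+2qu^3(uv'-2v)&=&0.  \label{Ed}
\end{eqnarray}
These are, in order, the difference of the $tt$ and $rr$ Einstein equations, the
$r\theta$ equation, Gauss's law, and the $rr$ equation with $n'$ eliminated. The
electric flux through the sphere is $[q+(v'+2qk)Y]\,d\Omega$.

Let $\beta$ be a root of
\begin{equation}
(L-2)\beta^2-6M_0\beta-4q^2=0,  \label{beta}
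\end{equation}
and let $\Theta$ solve
\begin{equation}
W\left[(1+\beta u)\Theta''-\beta\Theta'\right]=L\Theta.  \label{master}
\end{equation}
Then a solution of Eqs. (\ref{Ea})--(\ref{Ed}) is
\begin{equation}
v=2q\Theta,\qquad k=\beta(u\Theta'-2\Theta),\qquad
n=-\frac{\beta}{L}\,uW\Theta'''.  \label{sol}
\end{equation}

Equations (\ref{Ea}) and (\ref{Ec}) are immediate. To check the other two, put
$U=L-(L-2)\beta u+4q^2u^2$. Equation (\ref{beta}) implies
$(1+\beta u)U=L+\beta W'$, so the derivative of Eq. (\ref{master}) is
\begin{equation}
(W\Theta'')'=U\Theta'.  \label{odd}
\end{equation}
It follows that
\begin{equation*}
u^2\left(\frac{Wn}{u^2}\right)'=-\frac{\beta W}{L}
\left[(uU-uW''+W')\Theta''+(uU'-U)\Theta'\right].
\end{equation*}
Inserting $uU-uW''+W'=Lu-4q^2u^2(1+\beta u)/\beta$ and $uU'-U=4q^2u^2-L$ gives
Eq. (\ref{Eb}). After $\Theta$ and $\Theta'''$ are eliminated, the left side of
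Eq. (\ref{Ed}) equals
$[(1+\beta u)U-L-\beta W'](u^2\Theta'-2uW\Theta''/L)$, which vanishes.
Equation (\ref{odd}) is the static odd-parity equation of Moncrief \cite{Mon},
and Eq. (\ref{sol}) is a static form of Chandrasekhar's relation between the two
parities \cite{Chandra}.

We now establish the four properties that we need.

a) \emph{These are all the solutions.} Equations (\ref{Ea})--(\ref{Ec}) have a
five-dimensional space of solutions, and Eq. (\ref{Ed}) reduces it to at most four
dimensions. For $l\geq2$ there are two roots $\beta_+>0>\beta_-$, each giving two
solutions. For $l=1$ there is one root, $\beta=-2q^2/(3M_0)$, and there are two
pure gauge solutions,
\begin{equation}
(v,k)=(0,1),\qquad (v,k)=\left(-qu^2,\;u-\int\frac{du}{f}\right).  \label{gauge}
\end{equation}
In both cases a linear relation among the four solutions would require a
solution $\Theta\propto u^2$ of Eq. (\ref{master}), and there is none.

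b) \emph{We have $1+\beta u>0$ on $[0,u_+]$.} At $\beta=-r_+$ the left side of
Eq. (\ref{beta}) is $(L-2)s+3s^2+3s-q^2>0$. Hence the negative root exceeds $-r_+$.

c) \emph{Regularity at the horizon requires $\Theta(u_+)=0$ for each root.} A
regular perturbation has $v\to0$ and $Wk'\to0$ at $u_+$. The exponents of
Eq. (\ref{master}) there are $0$ and $1$, and for the solution (\ref{sol}) the ratio
of $Wk'$ to $Lv/2q$ tends to $\beta u_+/(1+\beta u_+)$ if $\Theta(u_+)\neq0$. This
ratio differs for the two roots. It also differs from the value $1$ taken by the
second solution in Eq. (\ref{gauge}). The singular solutions therefore cannot
cancel each other.

d) \emph{A nonzero regular $\Theta$ does not vanish at the boundary.} Write
Eq. (\ref{master}) as
\begin{equation}
\left(\frac{\Theta'}{1+\beta u}\right)'=\frac{L\Theta}{W(1+\beta u)^2}.  \label{SL}
\end{equation}
Integrating from $\Theta(u_+)=0$ and $\Theta'(u_+)<0$, we find $\Theta>0$ and
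$\Theta'<0$ on $[0,u_+)$.

At the boundary, Eq. (\ref{sol}) gives $n=0$, $v=2q\Theta(0)$ and
$k=-2\beta\Theta(0)$. For $l\geq2$, the conditions $v(0)=k(0)=0$ force
$\Theta(0)=0$ for both roots. For $l=1$, the condition $v(0)=0$ alone forces
$\Theta(0)=0$. Hence \emph{every regular static perturbation with $l\geq1$ that
preserves the boundary data is pure gauge.}

The $l=1$ solution gives the response to the field $\mathcal E=-v(0)$. We remove
$k(0)$ with the first mode in Eq. (\ref{gauge}). The boundary charge density then
changes by $v'(0)x/4\pi$. Its dipole moment $p=\int x\,dQ$ is
$p=\chi\mathcal E$, with the polarizability
\begin{equation}
\chi(s,q)=-\frac{\Theta'(0)}{3\Theta(0)}>0\qquad
\left(L=2,\quad\beta=-\frac{2q^2}{3M_0},\quad\Theta(u_+)=0\right).  \label{chi}
\end{equation}

\subsection{Mass and temperature}

We use the holographic first law \cite{PS}, whose boundary terms are discussed
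in the presence of strings in Ref. \cite{KKLP}. The expansion at infinity on which
it is based is standard for smooth boundary data \cite{CD,CDK}. For the potential
(\ref{pot}) and fixed cone angles, it states that $\mathcal H=M-\mathcal Ep$ obeys
\begin{equation}
\delta\mathcal H=T\delta S+\Phi\,\delta Q-p\,\delta\mathcal E
-\frac12\int\Pi^{ij}\delta h_{ij}\,dA_h,  \label{first}
\end{equation}
where $\Pi^{ij}$ is the spatial part of the boundary stress tensor. At fixed $h$
and $\mathcal E$ the free energy is $\mathcal H-TS$.

Let $\epsilon=|C|+|\mathcal E|$. We calculate $\mathcal H$ by deforming the boundary
data of the C-metric that has the same $s$, $q$ and $C$. By uniqueness, this
C-metric is the solution of Sec. \ref{S2C} for its own boundary data. Its flux is
proportional to $dx\wedge d\varphi$, so it has $p=0$, and its $\mathcal H$ is given by
Eq. (\ref{GSmass}). Its boundary field is
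\begin{equation}
\mathcal E_{\rm acc}=\frac{eA}{\alpha}=\frac{Cq}{M_0}+O(C^3).
\end{equation}

First we change $h_{\rm acc}$ into $h_C$ along the straight line joining them. The
cone angles stay fixed, and the two metrics differ by $O(C^2)$. Their areas agree
more closely, since that of $h_{\rm acc}$ is
\begin{equation}
\frac{2\pi\alpha^2}{\Xi}\int_{-1}^1Z^{-3/2}dx
=4\pi\left(1-A^2\right)\left(1+A^2\right)+O(A^4)=4\pi+O(C^4).
\end{equation}
Up to terms of order $\epsilon$, the stress $\Pi^{ij}$ is a constant multiple of
$h^{ij}$, and such a stress couples only to the area. This step therefore changes
$\mathcal H$ by $O(\epsilon^3)$ and $p$ by $O(\epsilon^2)$.

Next we change $\mathcal E_{\rm acc}$ into $\mathcal E$. Along the way
$p=\chi(\mathcal E-\mathcal E_{\rm acc})+O(\epsilon^2)$, and Eq. (\ref{first}) can be
integrated. The result is
\begin{equation}
\mathcal H=M_0-\mathcal N+O(\epsilon^4),\qquad
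\mathcal N=\frac{C^2(1+s)}{2M_0}
+\frac{\chi}{2}\left(\mathcal E-\frac{Cq}{M_0}\right)^2.  \label{mass}
\end{equation}
There is no cubic term, because the reflection $x\to-x$ reverses both $C$ and
$\mathcal E$. The remainder is smooth on $\mathcal R$, so its derivatives with respect
to $s$ and $q$ are also $O(\epsilon^4)$. The temperature is
$T=\mathcal H_s/(\pi\ell)$.

The first term of $\mathcal N$ is that of the C-metric. The second is new. It is the
energy released when the boundary charge adjusts to the prescribed field, and for
$\mathcal E=0$ it has the same order as the first. If one fixes $p=0$ instead of
$\mathcal E$, it drops out. The C-metric thermodynamics is thus correct through order
$C^2$ for the ensemble with boundary metric $h_C$ and zero dipole moment.

A small black hole provides a check. In this limit
$\Theta\to(1+u^2)\,{\rm arccot}\,u-u$ and $\chi\to4/(3\pi)$. A point particle of mass
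$M_0$ and charge $q$, displaced by a distance $d$ toward the heavier string, gains
the energy $M_0d^2/2-Cd+4q\mathcal Ed/(3\pi)$. Its minimum reproduces the terms
$-C^2/(2M_0)$ and $\chi\mathcal ECq/M_0$ of Eq. (\ref{mass}).

\subsection{Heat capacity and phase transition}

We take $q>0$ and fix $0<q_1<1/6<q_2$. Let $\mathcal R$ consist of the RN-AdS
parameters with $q_1\leq q\leq q_2$ and $T_1\leq T\leq T_2$. Here $T_1>0$ is so
small, and $T_2$ so large, that all the local extrema of the temperature lie
strictly between them. The statements below hold on $\mathcal R$ for small enough
$\epsilon$.

The heat capacity at fixed charge and boundary data is
$\pi\Delta\ell^2\mathcal H_s/\mathcal H_{ss}$. Its sign and its divergences are governed by
\begin{equation}
D\equiv8s^{5/2}\mathcal H_{ss}=3\left(s-\frac16\right)^2+3q^2-\frac1{12}
-8s^{5/2}\mathcal N_{ss}+O(\epsilon^4).
\end{equation}
This function is strictly convex in $s$ and strictly increasing in $q$, and it is
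positive at both ends of the range of $s$. Its minimum over $s$ therefore vanishes
at exactly one charge,
\begin{equation}
q_c=\frac16+\frac{\sqrt6}{27}\,\mathcal N_{ss}\Big|_{s=q=1/6}+O(\epsilon^4).  \label{qc}
\end{equation}
There are three cases.

I) For $q>q_c$ the heat capacity is finite and positive, and there is one black
hole at each temperature.

II) For $q<q_c$ the heat capacity diverges at exactly two points, which separate
stable small and large black holes from unstable medium ones. The difference of
the free energies of the two stable branches is strictly monotonic in $T$, since
its derivative is their entropy difference. It has opposite signs at the two
extrema of the temperature. Hence there is exactly one first order transition.

III) For $q=q_c$ there is one point with $\mathcal H_{ss}=\mathcal H_{sss}=0$. There
$\mathcal H_{ssss}>0$ and $\mathcal H_{ssq}>0$, so it is an ordinary critical point with
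mean field exponents.

In case II the two phases have the same boundary metric, boundary electric field,
charge, tensions and temperature.

\section{Thermodynamical structure in extended phase space \label{S4}}

\subsection{$P-V$ criticality}

We now treat $P=3/(8\pi\ell^2)$ as a variable, with the shape $h_C/\ell^2$ of the
boundary fixed, and we take an equipotential boundary, $\mathcal E=0$. Then
$M=\Delta\ell\,\mathcal H(s,q)$, where $s=8PS/(3\Delta)$ and
$q^2=8\pi PQ^2/(3\Delta^2)$. The thermodynamic volume is
\begin{equation}
V=\frac{\partial M}{\partial P}
=\frac{4\pi\Delta\ell^3}{3}\left(2s\mathcal H_s+q\mathcal H_q-\mathcal H\right).
\end{equation}
Since $(\partial V/\partial P)_T=M_{PP}-M_{SP}^2/M_{SS}$ and $M_{SP}>0$, the extrema
of the isotherms $P(V)$ are the divergences of the heat capacity. The critical
pressure and temperature are
\begin{equation}
P_c=\frac{3\Delta^2q_c^2}{8\pi Q^2},\qquad T_c=\frac{\Delta q_c\mathcal H_s}{\pi Q}.
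\end{equation}

To evaluate them, put $\Gamma=3\chi/\sqrt s$ and $\sigma=6s$, and define
\begin{equation}
\kappa_1=\Gamma_{\sigma\sigma}-\Gamma_\sigma+\frac\Gamma4,\qquad
\kappa_2=\Gamma-2\Gamma_\sigma\qquad\text{at } q=\frac16,\ \sigma=1.  \label{kappa}
\end{equation}
At $q=1/6$ we have $M_0=(\sqrt6/18)(1+\sigma)+O((\sigma-1)^4)$. Equation (\ref{mass})
then gives, at $s=q=1/6$,
\begin{equation}
\mathcal N_s=-\frac{C^2}{\sqrt6}\left(\frac{45}{4}+\frac{3\kappa_2}{16}\right),\qquad
\mathcal N_{ss}=\frac{C^2}{\sqrt6}\left(\frac{135}{2}+\frac{9\kappa_1}{4}\right).
\end{equation}
Substitution in Eq. (\ref{qc}) proves Eq. (\ref{main}). At the same point
$\partial_sM_0=\sqrt6/3$, $\partial_s^2M_0=0$ and $\partial_q\partial_sM_0=-\sqrt6/2$.
We obtain
\begin{eqnarray}
P_c&=&\frac{\Delta^2}{96\pi Q^2}\left[1+(30+\kappa_1)C^2+O(C^4)\right],  \label{Pc}\\
T_c&=&\frac{\sqrt6\,\Delta}{18\pi Q}\left[1+\left(\frac{135}{8}+\frac{3\kappa_1}{8}
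+\frac{3\kappa_2}{32}\right)C^2+O(C^4)\right].  \label{Tc}
\end{eqnarray}
For a single string one sets $\Delta=1-2\mu$ and $C=\mu/(1-2\mu)$.

The C-metric mass (\ref{GSmass}) gives the same expressions with
$\kappa_1=\kappa_2=0$. In appendix B we prove that
\begin{equation}
\kappa_1>2.3,\qquad\kappa_2>5.  \label{bounds}
\end{equation}
Both critical values are therefore strictly higher than those of the C-metric. In
particular, there is a range of pressures in which the transition takes place
although the C-metric shows none.

\subsection{Coexistence curve}

Let $q<1/6$ and $w=\sqrt{1-2q}$. For RN-AdS the identity
\begin{equation}
M_0-w(s+q)=\frac{(s-w\sqrt s+q)^2}{2\sqrt s}
\end{equation}
exhibits the common tangent of $M_0(s)$ and recovers the known coexistence
temperature $w/(\pi\ell)$ \cite{CEJM,SS}. The two phases have radii $r_1<r_2$ with
$r_1+r_2=w$ and $r_1r_2=q$. In each of them $M_0=w(r_i^2+q)=w^2r_i$.

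The free energy of each phase is stationary in $s$. Adding $-\mathcal N$ therefore
changes the slope of the common tangent by
$-[\mathcal N(r_2^2)-\mathcal N(r_1^2)]/(r_2^2-r_1^2)$ at leading order. For
$\mathcal E=0$ we find
\begin{equation}
\pi\ell\,T_{\rm coex}=w+C^2\left[\frac{1-q}{2qw^3}
+\frac{q\,(r_2\Gamma_1-r_1\Gamma_2)}{6w^4(r_2^2-r_1^2)}\right]+O(C^4),  \label{coex}
\end{equation}
where $\Gamma_i=\Gamma(r_i^2,q)$. The first term in the bracket is the C-metric
result. In appendix B we show that $\Gamma$ decreases strictly with $s$ at fixed $q$.
Hence $r_2\Gamma_1>r_1\Gamma_2$, and the second term is positive along the whole
curve. Continuing Eq. (\ref{coex}) to $q=q_c$ reproduces Eq. (\ref{Tc}).

\section{Conclusion \label{S5}}

We examined the phase transition of charged accelerating AdS black holes with the
conformal boundary held fixed. We proved that the boundary determines a slowly
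accelerating C-metric, so that this family contains no two competing phases with
the same boundary.

We then proved the existence of accelerating black holes with prescribed boundary
data and calculated their mass to second order. They have one first order
transition below a unique critical pressure. For an equipotential boundary, the
critical pressure, the critical temperature and the coexistence temperature all
exceed the C-metric values at order $C^2$. The C-metric values are recovered at
this order if the boundary dipole moment is set to zero instead.

The result on the C-metric holds for every slow acceleration. The others are exact
in the average deficit, but require a small tension difference and a compact range
of non-extremal black holes. They do not cover the regime $q\sim|C|$ in which the
swallowtail of the C-metric snaps \cite{Snap}, and they do not exclude further
solutions far from RN-AdS. Whether snapping survives at fixed boundary remains
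open.

\begin{center}
\textbf{Appendix}

\textbf{A: existence of the solutions}
\end{center}

\emph{The equations.} We work on $\mathbb R^2\times S^2$ with Euclidean time
$\vartheta\tau$, where $\tau$ has period $2\pi$ and $\vartheta=1/(2\pi T)$. We consider
metrics that are invariant under rotations and reflections of $\tau$ and of
$\varphi$, and real potentials $B=B_\tau(u,x)\,d\tau$. The static Lorentzian equations
are equivalent to
\begin{equation}
E_{ab}\equiv R_{ab}+3g_{ab}+2\left(F_{ac}F_b{}^c-\tfrac14g_{ab}F^2\right)=0,\qquad
\Delta_HB=0,
\end{equation}
where $F=dB$ and $\Delta_H$ is the Hodge Laplacian. The Lorenz gauge holds
automatically for such $B$.

The strings can be handled with smooth tensors. Choose a smooth function
$\varsigma(x)$ equal to $\pm1$ near $x=\pm1$. We represent an invariant tensor by
dividing it by $1+2C\varsigma$ once for each lower $\varphi$ index. A metric with cone
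angles $2\pi(1\pm2C)$ then becomes smooth. Near each axis this operation is a
constant rescaling of $\varphi$, which leaves the field equations unchanged.
Elsewhere it inserts smooth coefficients. We thus obtain equations on the smooth
manifold that depend smoothly on $C$ and are the usual ones at $C=0$.

Fix an RN-AdS background $(g_0,B_0)$ with parameters $\vartheta_0$ and $\Phi_0$. Let
$\zeta(u)$ be a smooth cutoff equal to $1$ near $u=0$ and to $0$ near $u_+$, and put
\begin{eqnarray*}
g_{\rm ref}&=&u^{-2}\left\{W\left[\vartheta_0+(\vartheta-\vartheta_0)\zeta\right]^2d\tau^2
+\frac{du^2}{W}+h\right\},\\
B_{\rm ref}&=&B_0+\zeta\left[\vartheta(\Phi+\mathcal Ex)-\vartheta_0\Phi_0\right]d\tau.
\end{eqnarray*}
Since $W=1+O(u^2)$, these fields solve the equations up to terms of norm $O(u^2)$.

We seek $g-g_{\rm ref}$ and $B-B_{\rm ref}$ in the weighted H\"older space
$C^{4,1/2}_\delta$ of tensors with norm $O(u^\delta)$, where $\delta=7/4$. The numbers
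$\vartheta$ and $\Phi$ are two further unknowns. We impose
\begin{equation}
E_{ab}+\nabla_{(a}\omega_{b)}=0,\qquad\Delta_HB=0,\qquad S=\pi s,\qquad Q=q,
\label{system}
\end{equation}
where $S$ and $Q$ are evaluated on the horizon. Here $\omega$ is the DeTurck one-form
of $g$ relative to $g_{\rm ref}$, with the sign that makes the first equation
elliptic. This defines a smooth map into $C^{2,1/2}_\delta\oplus\mathbb R^2$.

\emph{Fredholm property.} We use Theorem C and Propositions D--F of Ref. \cite{Lee}.
On a smooth asymptotically hyperbolic four-manifold, they state that the operators
$\Delta_L+6$ on symmetric tensors, $\Delta_H$ on one-forms and $\nabla^*\nabla+3$ on
one-forms are Fredholm of index zero from $C^{j,1/2}_\delta$ to $C^{j-2,1/2}_\delta$
when $|\delta-3/2|<R$. Here $\Delta_L$ is the Lichnerowicz Laplacian, and $R=3/2$,
$1/2$ and $5/2$, respectively. The operators are self-adjoint and commute with our
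symmetries, so their index is also zero on our class of tensors.

At the background, the linearization of the first two equations of (\ref{system})
is $\frac12(\Delta_L+6)\oplus\Delta_H$ plus lower order terms with decaying
coefficients. These terms are compact. The two extra unknowns balance the two extra
equations, so the full linearization has index zero. We show that it is injective.

\emph{The gauge operator.} The Bianchi identity and the Maxwell equation imply
$\mathcal P\omega=0$, where $\mathcal P=\nabla^*\nabla-{\rm Ric}$. On the background
$\mathcal P$ has index zero, and we now show that it is invertible.

Decompose an invariant vector field into modes with orthonormal components
$\xi_1Y$ along $r$ and $\xi_2D_AY$ along the sphere, where $D_A$ is the derivative on
the unit sphere. Put $\mathcal A=q^2/r^2-3r^2$. Up to a positive constant, the angular
average of $|\nabla\xi|^2-{\rm Ric}(\xi,\xi)$ is at least
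\begin{equation}
f\left[(\partial_r\xi_1)^2+L(\partial_r\xi_2)^2\right]
+\frac1{r^2}\left[L\left(\xi_1-\sqrt f\xi_2\right)^2
+2\left(\sqrt f\xi_1-\frac L2\xi_2\right)^2
+L\left(\frac{L-2}{2}-\mathcal A\right)\xi_2^2\right].
\end{equation}
The second bracket is nonnegative wherever $\mathcal A\leq0$. It is also nonnegative
for $l\geq2$, because non-extremality gives $\mathcal A<1$.

For $l=1$ the bracket is at least $2[(1-\sqrt f)^2-\mathcal A]\,\xi_2^2$. Suppose that
$\mathcal A=\rho^2>0$ at the radius $r$. Since $r^2\mathcal A$ decreases, we have
$\mathcal A(\bar r)\geq\rho^2r^2/\bar r^2$ for $\bar r\leq r$, and in particular
$\rho r<r_+$. Using $\partial_r(rf)=1-\mathcal A$, we obtain
\begin{equation}
rf\leq\int_{\rho r}^r\left(1-\frac{\rho^2r^2}{\bar r^2}\right)d\bar r=r(1-\rho)^2.
\end{equation}
Thus $1-\sqrt f\geq\rho$, and the bracket is again nonnegative.

Since $\delta>3/2$, we may integrate $\xi\cdot\mathcal P\xi=0$ by parts. It follows
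that $\xi_1$ and $\xi_2$ are constant, and they vanish because they decay. Hence
$\mathcal P$ is invertible on the background and on all nearby metrics.

\emph{The kernel.} An element of the kernel satisfies $\mathcal P\,\delta\omega=0$, so
$\delta\omega=0$ and it solves the linearized Einstein-Maxwell equations. We treat
each multipole separately.

For $l\geq1$, write the $rr$ component as $(1+2\hat nY)/f$ and the mixed component as
$jD_AY$, with $n$, $k$ and $v$ as in Eq. (\ref{RW}). The metric functions are
$O(u^\delta)$ and $v=O(u^{\delta-1})$. The vector
$\xi=\xi^rY\partial_r+\lambda D^AY\partial_A$ changes the traceless angular part by a
multiple of $\lambda$, and the other functions by
\begin{equation}
\delta n=\frac{\xi^r\partial_rf}{2f},\quad\delta(n+\hat n)=\partial_r\xi^r,\quad
\delta k=\frac{\xi^r}{r}-\frac{L\lambda}{2},\quad\delta j=\frac{\xi^r}{f}-\lambda',\quad
\delta v=-qu^2\xi^r.  \label{gt}
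\end{equation}

For $l\geq2$ we remove the traceless part with $\lambda=O(u^\delta)$, and then remove
$j$ with $\xi^r=f(\lambda'-j)=O(u^{\delta-3})$. The traceless angular Einstein equation
gives $\hat n=-n$. Both $v$ and $k-n$ still vanish at $u=0$, because
$1/r-\partial_rf/(2f)=O(u^3)$. For $l=1$ we take
$\xi^r=-\int_{r_+}^r(n+\hat n)\,dr=O(1)$ and $\lambda'=j+\xi^r/f$. Again $v(0)=0$.

In both cases $\xi$ is smooth at the horizon and the perturbation takes the form
(\ref{RW}). By Sec. \ref{S3A} it is pure gauge. The original perturbation is
therefore generated by some smooth vector $\xi$. The equations for $n$, $k$ and $j$ in
(\ref{gt}) give in turn $\xi^r=O(u^{\delta-1})$, $\lambda\to0$ and
$\lambda=O(u^{\delta+1})$. Thus $|\xi|=O(u^\delta)$. The condition $\delta\omega=0$ now
reads $\mathcal P\xi=0$, so $\xi=0$.

For $l=0$, Birkhoff's theorem makes the perturbation a variation of the RN-AdS
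parameters plus a radial diffeomorphism. The variation vanishes because $S$ and $Q$
are fixed. The angular component gives $\xi^r/r=O(u^\delta)$, and the behavior of
$g_{\tau\tau}$ and $B_\tau$ at $u=0$ then gives $\delta\vartheta=\delta\Phi=0$. As
before, $\xi=0$.

\emph{Conclusion.} The linearization is an isomorphism. The implicit function theorem
gives a unique nearby solution of Eq. (\ref{system}), smooth in $s$, $q$, $h$ and
$\mathcal E$. It has $\omega=0$ because $\mathcal P$ is invertible, so it solves the
Einstein-Maxwell equations.

Any other nearby solution with the same data can be brought to the gauge $\omega=0$,
since the linearization of this condition with respect to diffeomorphisms is again
$\mathcal P$. This gives uniqueness. It applies in particular to the C-metric with
small $A$, written in Fefferman-Graham coordinates near the boundary. Covering
$\mathcal R$ by finitely many such neighborhoods completes the proof.

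\begin{center}
\textbf{B: bounds on the polarizability}
\end{center}

Put $y=u/u_+$, $\eta=q^2/s$ and
\begin{equation}
c=-\beta u_+=\frac{4q^2}{3(s^2+s+q^2)},\qquad
\mathcal W=sW=s(1-y^3)+y^2(1-y)(1-\eta y).
\end{equation}
Equation (\ref{SL}) with $L=2$ gives the variational formula
\begin{equation}
\Gamma=\min\int_0^1\left[\frac{\Theta_y^2}{1-cy}
+\frac{2\Theta^2}{\mathcal W(1-cy)^2}\right]dy,\qquad\Theta(0)=1,\quad\Theta(1)=0.
\end{equation}
At fixed $q$, the number $c$ decreases with $s$ and the function $\mathcal W$
increases. Hence $\Gamma$ is strictly decreasing in $s$.

For Eq. (\ref{bounds}) we use $\Psi=\Theta_y/\Theta_y(0)$. It is positive and has
$\int_0^1\Psi\,dy=1/\Gamma$. By Eq. (\ref{odd}) it solves
$(\mathcal W\Psi_y)_y=(2+4\eta y^2)\Psi$, so it is decreasing. It minimizes
$\int_0^1[\mathcal W\Psi_y^2+(2+4\eta y^2)\Psi^2]dy$ subject to $\Psi(0)=1$. The minimum
is $-s\Psi_y(0)$, which equals $2/\Gamma+cs$ by Eq. (\ref{master}) at $u=0$. At $q=1/6$
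we therefore have
\begin{eqnarray}
J&\equiv&\frac{12}{\Gamma}=\min_{\Psi(0)=1}\mathcal Q[\Psi]
-\frac{4}{3(\sigma+6+1/\sigma)},  \label{J}\\
\mathcal Q[\Psi]&=&\int_0^1\left\{\left[\sigma(1-y^3)+6y^2(1-y)
-\frac{y^3(1-y)}{\sigma}\right]\Psi_y^2
+\left(12+\frac{4y^2}{\sigma}\right)\Psi^2\right\}dy.  \notag
\end{eqnarray}
At $\sigma=1$ the subtracted term in Eq. (\ref{J}) equals $1/6$, and its first two
derivatives are $0$ and $-1/24$. Below, all quantities are taken at $\sigma=1$ and all
integrals run from $0$ to $1$.

I) The trial function $1-12y/5+8y^2/5$ gives $\mathcal Q<3.91$. Hence $J<15/4$ and
$\int\Psi<5/16$.

II) Since $\Psi$ decreases, $y\Psi(y)\leq\int_0^y\Psi$. Hence
$\int y^2\Psi^2\leq\frac12\left(\int\Psi\right)^2<0.049$.

III) We have $J_\sigma=\int[(1-y^4)\Psi_y^2-4y^2\Psi^2]$. Also
$-\int(1-y)\Psi_y=1-\int\Psi>11/16$ and $\int(1-y)^2/(1-y^4)=\frac12\ln2$. The
Cauchy-Schwarz inequality gives $\int(1-y^4)\Psi_y^2>1.36$, so $J_\sigma>1.16$.

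IV) Use $\Psi+(\sigma-1)y/6$ as a trial function near $\sigma=1$. We have
$\mathcal Q[y]=6$ and $\int[(1-y^4)\Psi_y-4y^3\Psi]=-1$. It follows that
\begin{equation*}
J_{\sigma\sigma}\leq\int\left[8y^2\Psi^2-2y^3(1-y)\Psi_y^2\right]
-\frac13+\frac1{24}<0.11.
\end{equation*}

Inserting these bounds in Eq. (\ref{kappa}), we find
\begin{equation}
\kappa_1=\frac{12}{J}\left(\frac14+\frac{J_\sigma-J_{\sigma\sigma}}{J}
+\frac{2J_\sigma^2}{J^2}\right)>2.3,\qquad
\kappa_2=\frac{12}{J}\left(1+\frac{2J_\sigma}{J}\right)>5.
\end{equation}
Minimizing Eq. (\ref{J}) over quartic polynomials gives $J\approx3.5$,
$J_\sigma\approx1.7$ and $J_{\sigma\sigma}\approx-1.0$, so that $\kappa_1\approx5$ and
$\kappa_2\approx7$. These last values are estimates without error bounds, and none of
our results depends on them.

\end{document}
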